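\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A Bertrand Theorem for Caged Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The anisotropic oscillator with rational frequency ratios stays maximally superintegrable when inverse-square barriers of arbitrary strength are placed on the coordinate planes. So does the Kepler problem. We prove that no other algebraic potential has this property, in any number $N\ge2$ of degrees of freedom. The same holds for potentials that are analytic in a region reaching a coordinate axis. For every other such potential, the barrier strengths that make the motion near a stable equilibrium superintegrable, or merely closed, form a set of measure zero. No separability is assumed, and the integrals may have any order in the momenta or be non-polynomial. For potentials that are only smooth, we show that projection of closed orbits from $2N$ Euclidean dimensions, the method by which both caged systems were found, yields these two and no others.
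\end{abstract}

\keywords{Classical mechanics, superintegrability, Bertrand's theorem}

\maketitle

\section{\label{sec:intro}Introduction}

In 1873, Bertrand showed that the isotropic oscillator and the Kepler problem are the only central fields whose bound orbits all close~\cite{Be}. His theorem concerns the effective potential $V(r)+L^2/(2r^2)$. The centrifugal barrier has an arbitrary strength, and closure of the orbits for every strength fixes $V$. The closure is explained by maximal superintegrability, that is, by the existence of $2N-1$ independent integrals in $N$ degrees of freedom.

Evans and Verrier studied Hamiltonians with a barrier on every coordinate plane,
\begin{equation}
H=\frac12\sum_{i=1}^N p_i^2+U_k(x),\qquad
U_k=V(x)+\sum_{i=1}^N\frac{k_i}{x_i^2},
\label{eq:H}
\end{equation}
so that the particle is caged in the orthant $x_i>0$. For $N=3$, they proved maximal superintegrability when $V$ is the Kepler potential~\cite{VE} or an anisotropic oscillator with commensurate frequencies~\cite{EV}. Both systems were obtained by projection from twice as many dimensions, and Ref.~\cite{EV} ends by asking whether more can be found. The two results were extended to all $N$ in Refs.~\cite{RTW,BH}, and the quantum integrals of the caged oscillator were studied in Refs.~\cite{Ma,KKM}. All of this work shows that particular choices of $V$ succeed.

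The existing results in the opposite direction assume some structure in advance. The integrals are taken to be quadratic in the momenta in the classical lists~\cite{Mak,Ev} and in the recent generalization of Bertrand's theorem by Goodwin, Gover and Kress~\cite{GGK}. Separation of variables is assumed by Onofri and Pauri~\cite{OP}, whose criterion is closure of the orbits, and by Marquette and Parr~\cite{MP}, who allow integrals of higher order. The extensions of Bertrand's theorem to curved spaces retain rotational symmetry~\cite{Pe,BEHR,ZKF}, and the necessary conditions of Ref.~\cite{MPY} apply to homogeneous potentials.

Our aim is to find the potentials $V$ in (\ref{eq:H}) without any of these assumptions. Call a minimum of $U_k$ with positive definite Hessian {\it closing} if, in some neighbourhood of the corresponding equilibrium in phase space, either
\begin{itemize}
\item[(C)] all orbits are periodic, or
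\item[(I)] there are $2N-1$ functionally independent analytic integrals.
\end{itemize}
Let $V$ be real-analytic on a connected open subset $\mathcal U$ of the orthant. Call $V$ {\it admissible} if it obeys an equation $\sum_{j=0}^m f_jV^j=0$, where the $f_j$ are not all zero and are holomorphic on a connected open subset $\Omega$ of $\mathbb C^N$ that contains $\mathcal U$ and meets a coordinate axis. Every algebraic potential is admissible, whatever its singularities. So is every potential that is analytic on a connected region of $\mathbb R^N$ meeting an axis.

\begin{theorem}\label{th:main}
Let $N\ge2$ and let $V$ be admissible. Suppose that the set of $k\in\mathbb R^N$ for which $U_k$ has a closing minimum in $\mathcal U$ is not of measure zero. Then, apart from an additive constant and barrier terms $b_i/x_i^2$, either
\begin{equation}
V=\sum_{i=1}^N w_i^2x_i^2\qquad\text{or}\qquad V=-\frac{G}{|x|},
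\label{eq:two}
\end{equation}
where $G>0$ and the $w_i>0$ have rational ratios.
\end{theorem}

The potentials (\ref{eq:two}) satisfy both (C) and (I) whenever all $k_i>0$~\cite{EV,VE,RTW,BH}, so the classification is exact. For the method of projection itself, admissibility is not needed. Regard $x_i$ as the polar radius in the $i$th plane of $\mathbb R^{2N}$, with angular momentum $L_i$. The radii then obey (\ref{eq:H}) with $k_i=L_i^2/2$.

\begin{theorem}\label{th:proj}
Let $N\ge2$ and let $V$ be $C^\infty$ near a point $x^0$ of the orthant. Suppose that the system in $\mathbb R^{2N}$ has an orbit with constant radii $x^0$ and all $L_i\ne0$, and that $x^0$ is a nondegenerate minimum of the corresponding $U_k$. If all orbits starting near this one are periodic, then near $x^0$ the potential is one of (\ref{eq:two}), up to a constant.
\end{theorem}

We follow Bertrand in varying the barriers, so that the equilibrium moves and the conditions for closure become differential equations for $V$. Here they are partial differential equations. They are derived in \S\ref{sec:osc} and solved in \S\ref{sec:proof} by expanding at one wall of the cage after another. Theorem~\ref{th:proj} is proved in \S\ref{sec:proj}.

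\section{\label{sec:osc}Small Oscillations}

\subsection{The Normal Form}

At a nondegenerate minimum of a smooth potential, let $e_a$ be an orthonormal eigenbasis of the Hessian, with eigenvalues $s_a=\omega_a^2$. Let $T_{abc}$ and $Q_{abcd}$ be the third and fourth derivatives of the potential in this basis. Measure the energy from the minimum, and write the Birkhoff normal form as $H_2+H_3+H_4+\cdots$, where $H_j$ has degree $j$ and commutes with $H_2$. The Hamiltonian vector field of $H_j$ is denoted by $X_j$.

\begin{lemma}\label{le:nf}
At a closing minimum, the $\omega_a$ are commensurate, $H_3=0$, and $H_4$ is a multiple of $H_2^2$.
\end{lemma}

\proof Consider first (I), where the argument is a standard one~\cite{Zu,Zh}. On each space of jets, $X_2$ is the semisimple part of the normalized vector field. The Taylor series of every integral therefore commutes with $H_2$. It then commutes with $\sum\omega'_aI_a$, where the $I_a$ are the actions of $H_2$, for any $\omega'$ obeying all the integer relations that $\omega$ obeys. Two vector fields annihilating $2N-1$ independent series must be parallel. Hence $\omega'$ is parallel to $\omega$, so that the frequencies are commensurate. For the same reason, each $X_j$ is parallel to $X_2$. Thus $H_j$ is constant on the ellipsoids $H_2=\text{const}$, which gives the assertions about $H_3$ and $H_4$.

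Under (C), we must first bound the periods. For small $E>0$, the energy surface $\Sigma_E$ is strictly convex and all its orbits are closed. By Wadsley's theorem~\cite{Wa}, the orbits have a common action. So the actions of the orbits and of their multiple covers form a discrete set of commensurate numbers. The Ekeland--Hofer capacities $c_0(E)\le c_1(E)\le\cdots$ of $\Sigma_E$ belong to this set~\cite{EH}. They are continuous in $E$, because capacities are monotone under inclusion and homogeneous under scaling. The ratios $c_j/c_0$ are rational and continuous, hence constant.

As $E\to0$, the numbers $c_j(E)/E$ tend to the capacities of the ellipsoid $H_2=1$. These are the numbers $2\pi m/\omega_a$, with $m=1,2,\ldots$, in increasing order and with multiplicity. It follows that the frequencies are commensurate. A common period $\tau$ of the linear motion occurs $N$ times in the list, so $c_j(E)=c_{j+N-1}(E)$ for some $j$ and all small $E$. Ginzburg, G\"urel and Mazzucchelli proved that, on a hypersurface of restricted contact type with discrete action spectrum, this equality makes $c_j$ a common action for all the orbits~\cite{GGM}. Action accumulates along an orbit at the rate $E(1+o(1))$. Every orbit on $\Sigma_E$ therefore closes after a time $\tau+\delta$, where $\delta\to0$ as $E\to0$.

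Now normalize to fourth order and scale the variables by $\epsilon$, so that the Hamiltonian is $H_2+\epsilon H_3+\epsilon^2H_4+O(\epsilon^3)$. Closure of the orbit through a fixed nonzero point reads
\[
\delta X_2+\epsilon\tau X_3=o(|\delta|+\epsilon).
\]
So $X_3$ is parallel to $X_2$, and $H_3=0$ as before. Closure then reads $\delta X_2+\epsilon^2\tau X_4=o(|\delta|+\epsilon^2)$, and $X_4$ is parallel to $X_2$. \qed

The vanishing of $H_3$ means that
\begin{equation}
T_{abc}=0\quad\text{whenever}\quad\omega_c=\omega_a+\omega_b .
\label{eq:res}
\end{equation}
The average of $H_4$ over the $N$ phases is given by a classical formula~\cite{Mi}. In terms of the mode energies $E_a=\omega_aI_a$, it is
\begin{align}
\langle H_4\rangle&=\sum_a\frac{B_{aa}E_a^2}{16s_a^2}+\sum_{a<b}\frac{B_{ab}E_aE_b}{4s_as_b},\nonumber\\
B_{ab}&=Q_{aabb}-\sum_c\left(\frac{T_{aac}T_{bbc}}{s_c}+K_{abc}T_{abc}^2\right),\qquad
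K_{abc}=\sum_\pm\frac1{s_c-(\omega_a\pm\omega_b)^2}.
\label{eq:B}
\end{align}
A fraction with zero denominator is omitted, as its numerator vanishes by (\ref{eq:res}). Since $H_4$ is a multiple of $(\sum E_a)^2$, we have
\begin{equation}
2B_{ab}/s_a=B_{bb}/s_b\qquad(a\ne b).
\label{eq:BB}
\end{equation}

\subsection{The Differential Equations}

Each point $x$ is a critical point of $U_k$ for exactly one choice of barriers, namely $k_i(x)=x_i^3\partial_iV/2$. The Hessian of that potential at $x$ is
\begin{equation}
S_{ij}=S[V]_{ij}=\partial_i\partial_jV+\frac{3\delta_{ij}}{x_i}\,\partial_iV .
\label{eq:S}
\end{equation}
The kernel of $V\mapsto S[V]$ is the space $\TT$ of trivial potentials, spanned by $1$ and the $x_i^{-2}$.

Assume the hypothesis of Theorem~\ref{th:main}. The smooth map $x\mapsto k(x)$ takes null sets to null sets, so the closing minima do not form a null set. By Lemma~\ref{le:nf}, only countably many frequency ratios can occur. One choice of ratios therefore occurs on a set $Z$ of closing minima that is not null. By analyticity, there are constants $\mu_a>0$ such that throughout $\mathcal U$
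\begin{equation}
\det(\zeta-S)=\prod_a(\zeta-\mu_a\lambda),\qquad
S\text{ is diagonalizable if }\lambda\ne0,
\label{eq:freq}
\end{equation}
where $\lambda=\tr S/\sum\mu_a$. Thus $s_a=\mu_a\lambda$.

Let $T(x)$ and $Q(x)$ be the third and fourth derivatives of $U_k$ at $x$, with $k$ frozen at $k(x)$. Let $\Gamma$ be the symmetric tensor whose only nonzero Cartesian components are $\Gamma_{iii}=3/x_i$. Since $\partial_jk_i=x_i^3S_{ij}/2$, differentiation gives
\begin{align*}
\partial_lS_{ij}&=T_{ijl}+\Gamma_{ijn}S_{nl},\\
\partial_m\partial_lS_{ij}&=Q_{ijlm}+\Gamma_{ijn}T_{nlm}-\tfrac13\Gamma_{ijn}(\Gamma_{nlq}S_{qm}+\Gamma_{nmq}S_{ql}),
\end{align*}
with $n$ and $q$ summed. From now on, the indices $a,b,c$ refer to the eigenbasis, and $\partial_b$ is differentiation along the straight line with direction $e_b$. The last two equations become
\begin{equation}
(\partial_bS)_{ac}=T_{abc}+s_b\Gamma_{abc},\qquad
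(\partial_b^2S)_{aa}=Q_{aabb}+\sum_c\left(\Gamma_{aac}T_{bbc}-\tfrac23s_b\Gamma_{abc}^2\right).
\label{eq:dS}
\end{equation}
Put $\ell_c=\partial_c\lambda/\lambda$. The multiplicities of the eigenvalues are constant where $\lambda\neq0$, so differentiating $Se_a=s_ae_a$ once and twice gives
\begin{equation}
s_a\ell_c=T_{aac}+s_c\Gamma_{aac},\qquad
s_a\frac{\partial_b^2\lambda}{\lambda}=(\partial_b^2S)_{aa}+2\sum_{c:\,s_c\ne s_a}\frac{(\partial_bS)_{ac}^2}{s_a-s_c}.
\label{eq:pert}
\end{equation}
Using (\ref{eq:dS}) and (\ref{eq:pert}) to eliminate $Q$ from (\ref{eq:B}), we find
\[
B_{ab}=s_a\left(\frac{\partial_b^2\lambda}{\lambda}-\sum_c\frac{\ell_cT_{bbc}}{s_c}\right)-\sum_c\Psi_{abc},
\]
where
\begin{equation}
\Psi_{abc}=K_{abc}T_{abc}^2+\frac{2(T_{abc}+s_b\Gamma_{abc})^2}{s_a-s_c}-\frac23s_b\Gamma_{abc}^2
\label{eq:Psi}
\end{equation}
and the middle term is omitted if $s_c=s_a$. Hence (\ref{eq:BB}) implies
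\begin{equation}
\frac{\partial_b^2\lambda}{\lambda}-\sum_c\frac{\ell_cT_{bbc}}{s_c}
=\sum_c\left(\frac{2\Psi_{abc}}{s_a}-\frac{\Psi_{bbc}}{s_b}\right)\qquad(s_a\ne s_b).
\label{eq:anh}
\end{equation}

Conditions (\ref{eq:res}) and (\ref{eq:anh}) hold on $Z$ for every orthonormal eigenbasis. They can be written without a basis. The projections onto the eigenspaces are polynomials in $S/\lambda$, and each sum over $c$ is a sum of contractions with these projections. Make the equations homogeneous in the remaining eigenvectors by inserting their squared lengths, and replace these eigenvectors by the projections of arbitrary vectors. The coefficients of the resulting polynomials give finitely many equations, rational in $x$ and in the derivatives of $V$. As they hold on $Z$, they hold identically.

\subsection{The Equations in the Plane}

For $N=2$ and $s_1\ne s_2$, eq.~(\ref{eq:anh}) simplifies considerably. Write $e_1=(\cos\phi,\sin\phi)$ and $e_2=(-\sin\phi,\cos\phi)$. Let $\kappa_1=e_1(\phi)$ and $\kappa_2=-e_2(\phi)$ be the curvatures of the two families of eigenlines, and define
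\begin{equation}
\alpha_1=\kappa_1+\tfrac13\Gamma_{112},\quad \beta_1=\kappa_1-\Gamma_{112},\quad
\alpha_2=\kappa_2+\tfrac13\Gamma_{122},\quad \beta_2=\kappa_2-\Gamma_{122}.
\end{equation}
Every formula in this subsection has a companion with the indices $1$ and $2$ exchanged. From $(\partial_1S)_{12}=(s_1-s_2)\kappa_1$ and eqs.~(\ref{eq:dS}) and (\ref{eq:pert}), we obtain
\begin{equation}
s_1\ell_2=(s_1-s_2)\beta_1,\qquad
4T_{112}=(4s_1-s_2)\beta_1-3s_2\alpha_1,\qquad
T_{111}=s_1(\ell_1-\Gamma_{111}).
\label{eq:first}
\end{equation}
Substituting these in (\ref{eq:Psi}), with $\kappa_1=(3\alpha_1+\beta_1)/4$ and $\Gamma_{112}=3(\alpha_1-\beta_1)/4$, gives
\begin{align*}
\Psi_{111}&=\frac{2s_1}{3}\left(\ell_1^2-2\Gamma_{111}\ell_1\right),&
\Psi_{112}&=s_1(s_1-s_2)\left(\frac{\beta_1^2}{s_2}+\frac{3\alpha_1^2}{4s_1-s_2}\right),\\
\Psi_{211}&=-\frac{6s_1(s_1-s_2)\alpha_1^2}{4s_1-s_2},&
\Psi_{212}&=\frac{s_2-s_1}{2}\left(\beta_2^2-\frac{3s_1\alpha_2^2}{4s_2-s_1}\right).
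\end{align*}
If $s_2=4s_1$, then (\ref{eq:res}) and (\ref{eq:first}) give $\alpha_1=0$, and the formulae remain true when $\alpha_1^2/(4s_1-s_2)$ is read as zero. The case $s_1=4s_2$ is similar.

Since $\partial_1^2\lambda/\lambda=e_1(\ell_1)+\ell_1^2-\kappa_1\ell_2$, the left side of (\ref{eq:anh}) for $b=1$ equals $e_1(\ell_1)+\Gamma_{111}\ell_1-(s_1-s_2)\beta_1^2/s_2$. The terms in $\beta_1^2$ cancel between the two sides. After inserting $\ell_1=(s_2-s_1)\beta_2/s_2$, we are left with this equation and its companion:
\begin{align}
e_1(\beta_2)-\frac{\Gamma_{111}\beta_2}{3}-\frac{2s_1+s_2}{3s_2}\beta_2^2
&=\frac{3(4s_1+s_2)\alpha_1^2}{4s_1-s_2}-\frac{3s_1\alpha_2^2}{4s_2-s_1},\label{eq:P1}\\
e_2(\beta_1)-\frac{\Gamma_{222}\beta_1}{3}-\frac{2s_2+s_1}{3s_1}\beta_1^2
&=\frac{3(4s_2+s_1)\alpha_2^2}{4s_2-s_1}-\frac{3s_2\alpha_1^2}{4s_1-s_2}.\label{eq:P2}
\end{align}

\section{\label{sec:proof}Proof of the Classification}

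\subsection{The Walls of the Cage}

Number the coordinates so that $\Omega$ contains a point $(x_*,0,\ldots,0)$. Let $\KK_1$ be the field of formal Puiseux series in $x_1-x_*$ with complex coefficients. Let $\KK_n$ be the field of formal Puiseux series in $x_n$ with coefficients in $\KK_{n-1}$. In each series, the exponents are bounded below and have a common denominator. These fields are algebraically closed by the Newton--Puiseux theorem, and their only constants under differentiation are the complex numbers.

Taylor expansion embeds the holomorphic functions on $\Omega$ in $\KK_N$. The embedding extends to the field generated by these functions and $V$, because $V$ is algebraic over them. It commutes with differentiation, because derivations extend uniquely to algebraic extensions. So we may regard $V$ as an element of $\KK_N$, not in $\TT$, that satisfies (\ref{eq:res}), (\ref{eq:freq}) and (\ref{eq:anh}). Any algebraic identity that we prove for this series holds for the original function. This is the only use of admissibility.

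In this subsection we write $y=x_n$. The order of a series is its least exponent of $y$, and $O(y^m)$ denotes a series of order at least $m$. The coefficients are complex, and so scalar products are bilinear and nonzero vectors may be null.

\begin{lemma}\label{le:wall}
Let $n\ge2$, and let $V\in\KK_n\setminus\TT$ satisfy (\ref{eq:freq}). Then $\lambda\ne0$, and after subtraction of a trivial potential one of the following holds.
\begin{itemize}
\item[(a)] $V=V_0+V_1y^2+V_2y^4+\cdots$, where $V_0\in\KK_{n-1}\setminus\TT$. With a suitable numbering of the $\mu_a$, the potential $V_0$ satisfies (\ref{eq:freq}) with $\mu_1,\ldots,\mu_{n-1}$ and $\lambda_0=\lambda|_{y=0}\ne0$, and $V_1=\mu_n\lambda_0/8$. The series $V$ is uniquely determined by $V_0$ and the $\mu_a$.
\item[(b)] $n=2$, and $y^3S$ tends as $y\to0$ to an invertible matrix whose $x_1x_1$ entry is zero.
\end{itemize}
\end{lemma}

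\proof We use induction on $n$. For $n=1$, it is immediate that $V\notin\TT$ implies $\lambda\ne0$. Write
\[
S=\begin{pmatrix}S'&q\\ q^{T}&\sigma\end{pmatrix},
\]
where the last row and column belong to $y$. A term $gy^d$ in $V$ contributes $S[g]y^d$ to $S'$, $dy^{d-1}\nabla g$ to $q$, and $d(d+2)gy^{d-2}$ to $\sigma$.

By (\ref{eq:freq}), the leading coefficient matrix of $S$ is either nilpotent or invertible. In particular, $\sigma$ cannot have lower order than all the other entries. Subtract trivial terms until the leading term $gy^d$ of $V$ is not trivial. It follows that $d=-2$ or $d=0$.

Suppose that $d=-2$, so that $\nabla g\ne0$. Then $S'=O(y^{-2})$, $q$ has order $-3$, and $\sigma=O(y^{-3})$. If $n=2$, we are in case (b). If $n\ge3$, the leading matrix has rank at most two, so it is nilpotent and $\nabla g\cdot\nabla g=0$. We show that this is impossible.

Let $\varepsilon_2$ denote the second elementary symmetric function of the eigenvalues. Then
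\begin{equation}
\lambda^2\sum_{a<b}\mu_a\mu_b=\varepsilon_2(S')+\sigma\tr S'-q\cdot q .
\label{eq:e2}
\end{equation}
Assume that $\lambda$ has order $m<-2$. Taking the trace shows that $\sigma$ has order $m$, and so $V=gy^{-2}+O(y^{m+2})$. Thus $q=-2y^{-3}\nabla g+O(y^{m+1})$ and $q\cdot q=O(y^{m-2})+O(y^{2m+2})$. Every term on the right of (\ref{eq:e2}) now has order greater than $2m$, a contradiction.

Hence $\lambda$ and $\sigma$ are $O(y^{-2})$, and $q\cdot q=O(y^{-4})$ by (\ref{eq:e2}). In the identity
\[
\tr S^3=\tr S'^3+3\,q\cdot S'q+3\sigma\,q\cdot q+\sigma^3,
\]
every term except $3\,q\cdot S'q$ is known to be $O(y^{-6})$. The coefficient of $y^{-8}$ therefore gives $\nabla g\cdot S[g]\nabla g=0$.

Put $g_i=\partial_ig$ and $\Sigma_j=\sum_{i<n}x_i^2(g_i/x_i)^j$. We have $\Sigma_2=0$. The derivation $D=\sum g_i\partial_i$ then obeys $Dg_i=\partial_i\Sigma_2/2=0$, so that
\[
\nabla g\cdot S[g]\nabla g=3\Sigma_3,\qquad D\Sigma_j=(2-j)\Sigma_{j+1}.
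\]
Thus $\Sigma_j=0$ for all $j\ge2$. Group the indices according to the distinct nonzero values of $g_i/x_i$. By the Vandermonde determinant, the sum of the $x_i^2$ over each group vanishes, which is absurd.

Suppose instead that $d=0$, and put $V_0=g$. The next exponent in $V$ is at least $2$, since otherwise $\sigma$ would have lower order than the other entries. Let $V_1$ be the coefficient of $y^2$. As $y\to0$, the matrix $S$ tends to $S_0=\operatorname{diag}(S[V_0],8V_1)$. So $8V_1=\mu_n\lambda_0$, and $S[V_0]$ has the remaining eigenvalues $\mu_a\lambda_0$. By induction, $\lambda_0\ne0$. Let $R$ be the monic polynomial whose roots are the distinct $\mu_a$, each taken once. The equation $R(S/\lambda)=0$ passes to the limit, so $S[V_0]$ is diagonalizable.

To prove uniqueness, let two solutions with the same $V_0$ and $\mu_a$ first differ by a term $fy^{d}$, where $d>2$. Let $\lambda_*$ be the coefficient of $y^{d-2}$ in the difference of their $\lambda$'s. The corresponding coefficient in the difference of the matrices $S/\lambda$ is
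\[
\Delta=\lambda_0^{-1}\operatorname{diag}\big(0,\ldots,0,d(d+2)f\big)-\lambda_*\lambda_0^{-2}S_0 .
\]
This commutes with $S_0$, so $R(S/\lambda)=0$ implies $R'(S_0/\lambda_0)\Delta=0$. The roots of $R$ are simple, and hence $\Delta=0$. The upper block gives $\lambda_*=0$, and the last entry then gives $f=0$.

Finally, the substitution $y^d\mapsto e^{i\pi d}y^d$ preserves (\ref{eq:freq}), $V_0$ and $V_1$. By uniqueness it fixes $V$, so all the exponents are even integers. \qed

The other two conditions also descend to the wall.

\begin{lemma}\label{le:desc}
In case (a), if $V$ satisfies (\ref{eq:res}) and (\ref{eq:anh}), then so does $V_0$.
\end{lemma}

\proof Take any orthonormal eigenbasis of $S[V_0]$, and adjoin the unit vector in the $y$ direction. Apply the eigenprojections of $S$, followed by the Gram--Schmidt process. This gives an orthonormal eigenbasis of $S$, made of power series in $y$, that reduces to the chosen one at $y=0$.

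For $a,b<n$, the $y$ components of $e_a$ and $e_b$ are $O(y)$. The entry $3/y$ of $\Gamma$ thus contributes only $O(y)$ to $\Gamma_{abc}$. By the first equation of (\ref{eq:dS}), both $\Gamma_{abc}$ and $T_{abc}$ tend to their values for $V_0$ when $c<n$, and to zero when $c=n$. Likewise $\ell_c$ (for $c<n$) and $\partial_b^2\lambda/\lambda$ tend to their values for $V_0$, while $\ell_n$ stays finite. We may therefore let $y\to0$ in (\ref{eq:res}) and (\ref{eq:anh}). \qed

\subsection{Two Degrees of Freedom}

Let $n=2$, with coordinates $(x,y)$, and let $V\notin\TT$ satisfy (\ref{eq:res}), (\ref{eq:freq}) and (\ref{eq:anh}). We show that, modulo $\TT$, it is a diagonal quadratic form or a multiple of $(x^2+y^2)^{-1/2}$.

We first exclude case (b) of Lemma~\ref{le:wall}. There $S$ is not scalar, so $s_1\ne s_2$ and the eigenvectors have limits as $y\to0$. The vanishing entry shows that
\[
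\sin^2\phi\to\frac{s_1}{s_1-s_2},\qquad \cos^2\phi\to\frac{s_2}{s_2-s_1}.
\]
These limits are nonzero constants, so $\kappa_1$ and $\kappa_2$ have order greater than $-1$. To leading order,
\[
\Gamma_{111}=\frac{3\sin^3\phi}{y},\qquad
\alpha_1=-\frac{\beta_1}{3}=\frac{\sin^2\phi\cos\phi}{y},\qquad
\alpha_2=-\frac{\beta_2}{3}=\frac{\sin\phi\cos^2\phi}{y}.
\]
As $\alpha_1\alpha_2\ne0$, the ratio of the eigenvalues is neither $4$ nor $1/4$. The coefficient of $y^{-2}$ in (\ref{eq:P1}) reduces to
\[
4=\frac{4s_1+s_2}{4s_1-s_2}+\frac{s_2}{4s_2-s_1},
\qquad\text{that is,}\qquad
3(4s_1-s_2)(4s_2-s_1)=s_2(2s_1+7s_2).
\]
Equation (\ref{eq:P2}) gives the same with $s_1$ and $s_2$ exchanged. Subtraction yields $s_1^2=s_2^2$, which is impossible because $s_1/s_2$ is positive and different from $1$.

So case (a) holds. Normalize the eigenvalues as $s_1=\lambda$ and $s_2=\mu\lambda$, where $e_1$ points along the axis at $y=0$. If $\mu=1$, then $S$ is scalar. In that case $\partial_x\partial_yV=0$, and comparison of the diagonal entries shows that $\lambda$ is constant. This is the isotropic oscillator.

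Let $\mu\ne1$, and put $u=x^2$ and $v=y^2$. Then $\tan\phi=xyh$, where $h$ is a power series in $v$. Define
\[
\chi=\cos\phi=(1+uvh^2)^{-1/2},\qquad D_1=\partial_u+vh\,\partial_v,\qquad D_2=\partial_v-uh\,\partial_u,
\]
so that $e_1=2x\chi D_1$ and $e_2=2y\chi D_2$. We have $\Gamma_{112}=3\chi^3yh(uh-1)$ and $\Gamma_{122}=3\chi^3xh(1+vh)$. With the abbreviation $P=uD_1h+2h-uh^2$, it follows that
\begin{align}
\alpha_1&=2\chi^3yu\,(D_1h+h^2),&\beta_1&=2\chi^3yP,\nonumber\\
\alpha_2&=-2\chi^3xv\,(D_2h-h^2),&\beta_2&=-2\chi^3x\,(vD_2h+2h+vh^2).
\label{eq:ab}
\end{align}
The first equation of (\ref{eq:first}) and its companion become
\begin{equation}
D_1\log\lambda=\frac{1-\mu}{\mu}\chi^2(vD_2h+2h+vh^2),\qquad
D_2\log\lambda=(1-\mu)\chi^2P .
\label{eq:dlam}
\end{equation}

For the rest of this subsection, all quantities are evaluated at $v=0$ after differentiation, a prime denotes $d/du$, and $j=D_2h$. On the axis,
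\[
[D_1,D_2]=-(uh'+h+uh^2)D_1-hD_2,\qquad D_2\chi^2=-uh^2 .
\]
Applying the commutator to $\log\lambda$ and to $h$, we obtain
\begin{align}
3j&=\mu(P'+hP)+2uhh'+h^2+4uh^3,\label{eq:j}\\
D_2P&=uj'+(2-uh)j+u^2h'(h'+h^2)+uh^3.\label{eq:D2P}
\end{align}

On the axis, $\alpha_1=\alpha_2=0$, $\beta_2=-4xh$ and $\Gamma_{111}=3/x$. Equation (\ref{eq:P1}) therefore reads
\begin{equation}
h'=-\frac{h^2}{\nu},\qquad \nu=\frac{3\mu}{2(\mu+2)} .
\label{eq:riccati}
\end{equation}
Note that $0<\nu<3/2$ and $\mu=4\nu/(3-2\nu)$. One solution is $h=0$. Then $\lambda_0$ is constant by (\ref{eq:dlam}), and $V_0=\lambda_0x^2/8$ modulo $\TT$. The uniqueness in Lemma~\ref{le:wall} identifies $V$ as the oscillator $\lambda_0(x^2+\mu y^2)/8$.

The other solutions are $h=\nu/(u+C)$, with $C$ constant. To restrict them we use (\ref{eq:P2}) at first order in $v$. As $\Gamma_{222}=3\chi^3/y+O(y^3)$, eq.~(\ref{eq:ab}) gives
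\[
e_2(\beta_1)-\tfrac13\Gamma_{222}\beta_1=4v(D_2P-uh^2P)+O(v^2).
\]
Since $\alpha_2^2=O(v^2)$, eq.~(\ref{eq:P2}) requires
\begin{equation}
D_2P-uh^2P-\frac{1+2\mu}{3}P^2+\frac{3\mu}{4-\mu}u^2(h'+h^2)^2=0,
\label{eq:key}
\end{equation}
where the last term is absent if $\mu=4$. By (\ref{eq:j}) and (\ref{eq:D2P}), the left side is a rational function of $u$. Its leading behaviour at large $u$ is found by setting $C=0$, when
\[
P=\frac{\nu(1-\nu)}{u},\qquad
u^2j=\nu^2-\frac{4\nu^2(1-\nu)(4-3\nu)}{3(3-2\nu)},\qquad
D_2P=\frac{\nu^2}{u^2}-\nu j .
\]
For $\mu\ne4$, the second and fourth terms of (\ref{eq:key}) cancel at this order, and the others give
\[
\frac{\nu^2(1-\nu)(6+7\nu-6\nu^2)}{3(3-2\nu)\,u^2}.
\]
The factor $6+7\nu-6\nu^2$ is positive for $0<\nu<3/2$, and $\nu=1$ only for $\mu=4$. So (\ref{eq:key}) fails unless $\mu=4$.

Now take $\mu=4$ and $\nu=1$, and put $W=u+C$. Then
\[
h=\frac1W,\qquad P=\frac{2C}{W^2},\qquad j=\frac{3W-10C}{3W^3},\qquad D_2P=\frac{26CW-40C^2}{3W^4}.
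\]
Equation (\ref{eq:key}) becomes $10C(2W-7C)/(3W^4)=0$, and so $C=0$. From (\ref{eq:dlam}), $\lambda_0=G/x^3$ for a constant $G$, whence $V_0=-G/x$ modulo $\TT$. The Kepler potential $-G(x^2+y^2)^{-1/2}$ satisfies (\ref{eq:freq}) with the same $V_0$ and $\mu$. By uniqueness, it equals $V$.

\subsection{Many Degrees of Freedom}

We now prove the same alternative for $n\ge3$ by induction. Case (a) of Lemma~\ref{le:wall} applies, and by Lemma~\ref{le:desc} we may suppose that $V_0$ is a diagonal quadratic form or the Kepler potential in $n-1$ variables.

If $V_0$ is quadratic, then $\lambda_0$ is constant. The oscillator $V_0+\mu_n\lambda_0y^2/8$ satisfies (\ref{eq:freq}), and so it equals $V$ by uniqueness.

Let $V_0=-G/r$, where $r^2=x_1^2+\cdots+x_{n-1}^2$. Normalize so that $\lambda_0=G/r^3$, and write $\mu=\mu_n$. The eigenvalues of $S[V_0]$ are $\lambda_0$ in the radial direction and $4\lambda_0$ in the $n-2\ge1$ tangential directions. Since $V_1=\mu\lambda_0/8$, the matrix $S[V_1]$ has the radial eigenvalue $3V_1/r^2$ and the tangential eigenvalue $-12V_1/r^2$. To leading order, the off-diagonal block $q=2y\nabla V_1$ is radial, with component $-3\mu\lambda_0y/(4r)$.

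If $\mu=1$, this block splits the double eigenvalue $\lambda_0$ at first order in $y$, contrary to (\ref{eq:freq}). If $\mu\ne1,4$, then up to order $y^2$ the radial and tangential eigenvalues of $S$ are
\[
\lambda_0\left[1+\left(\frac{3\mu}{8}+\frac{9\mu^2}{16(1-\mu)}\right)\frac{y^2}{r^2}\right],\qquad
4\lambda_0\left[1-\frac{3\mu}{8}\frac{y^2}{r^2}\right].
\]
Their ratio is constant only if $12(1-\mu)+9\mu=0$, which contradicts $\mu\ne4$. Hence $\mu=4$, and uniqueness gives $V=-G(r^2+y^2)^{-1/2}$.

This completes the induction. For $n=N$, it shows that $V$ differs by a trivial potential from a diagonal quadratic form, or from a function whose square is $G^2/|x|^2$. These identities hold for the original function on $\mathcal U$, and the constants are real because $V$ is real. At a closing minimum, $S$ is positive definite and the frequencies are commensurate. This fixes the signs in (\ref{eq:two}) and makes the ratios of the $w_i$ rational. Theorem~\ref{th:main} is proved. \qed

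\section{\label{sec:proj}The Method of Projection}

Assume the hypotheses of Theorem~\ref{th:proj}. Every $x$ near $x^0$ is a nondegenerate minimum of $U_{k(x)}$. It carries an orbit in $\mathbb R^{2N}$ with constant radii, close to the given one, whose angular velocities satisfy
\[
\dot\theta_i^2=\frac{2k_i(x)}{x_i^4}=\frac{\partial_iV}{x_i}>0 .
\]
These orbits are periodic, so the ratios of the $\dot\theta_i$ are rational. Being continuous, the ratios are constant. The gradient of $V$ is therefore parallel to that of $\rho=\sum c_ix_i^2$ for some constants $c_i>0$. Locally $V=f(\rho)$, with $f'>0$, and
\[
S_{ij}=8f'c_i\delta_{ij}+4f''c_ic_jx_ix_j .
\]
Consequently,
\[
\det S=(8f')^N\left(1+\frac{\rho f''}{2f'}\right)\prod_ic_i,\qquad
\tr S=8f'\sum_ic_i+4f''\sum_ic_i^2x_i^2 .
\]

Periodic orbits project to periodic orbits, so each $x$ near $x^0$ satisfies (C). By Lemma~\ref{le:nf} and continuity, the ratios of the eigenvalues of $S$ are constant. Thus $\tr S$ is a constant multiple of $(\det S)^{1/N}$, and depends only on $\rho$.

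If the $c_i$ are not all equal, then $\sum c_i^2x_i^2$ varies on each level set of $\rho$. Hence $f''=0$, and $V$ is an oscillator, whose frequencies are commensurate by Lemma~\ref{le:nf}.

If the $c_i$ are equal, take them to be $1$. The eigenvalues of $S$ are $8f'$ and $8f'+4\rho f''$, and their ratio is constant only if $f'$ is a multiple of a power of $\rho$. Then $V$ extends to a central potential that is analytic away from the origin, and hence admissible. Theorem~\ref{th:main} applies. The barrier terms in its conclusion must vanish because $V$ is regular on the coordinate planes. This proves Theorem~\ref{th:proj}. \qed

\section{\label{sec:con}Summary and Conclusions}

Among admissible potentials, and in particular among all algebraic ones, exactly two families stay maximally superintegrable inside a cage of arbitrary strength. They are the commensurate anisotropic oscillator and the Kepler potential. The superintegrability theorems of Evans and Verrier thus have a converse in every dimension $N\ge2$. Three points deserve comment.

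First, the whole obstruction appears in the normal form at fourth order, and it does not depend on the form of the integrals. A search among the Hamiltonians (\ref{eq:H}) with admissible $V$ and free barriers can find nothing new, however high the order in the momenta. Theorem~\ref{th:proj} likewise answers the question of Ref.~\cite{EV} for the projection used there, from $\mathbb R^{2N}$ by rotations in $N$ planes.

Second, all $N$ barriers must be allowed to vary. For example, the potential
\[
V=\frac18\sum_{i<N}x_i^2+x_N-\sqrt{2x_N}
\]
is algebraic, and its last two terms form Urabe's isochronous well of unit frequency~\cite{Ur}. Its small oscillations are all closed when $k_N=0$ and the other $k_i$ are positive. The exceptional null set in Theorem~\ref{th:main} can therefore contain an open piece of a hyperplane. The condition $N\ge2$ is also necessary, since small oscillations in one dimension are always closed.

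Third, some questions remain open. Theorem~\ref{th:main} does not cover transcendental potentials that fail to be admissible, for instance because of essential singularities along every axis. Equations (\ref{eq:res}), (\ref{eq:freq}) and (\ref{eq:anh}) still hold for these, and we do not know whether they have further solutions of that kind. Nor have we treated cages in curved spaces, or the quantum problem at fixed $\hbar$, where potentials without a superintegrable classical counterpart may occur.

\end{document}
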